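\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{Smooth scattering solutions on black hole spacetimes:\\ the sharp decay range and the subextremal case}
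\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelopoulos and Kadar proved that, on an extremal Reissner--Nordstr\"om black hole, every conormal radiation field of size $\tau^{1-q}$ with $q>3/2$ is attained by a linear or semilinear wave that is smooth across the event horizon. We examine both hypotheses, the decay rate and extremality. i) We prove the theorem for all $q>1$, with no loss in the decay of the solution, and show that it fails at $q=1$. ii) On every subextremal Kerr--Newman black hole we prove the same result, nonlinearity included, for radiation fields that are holomorphic in a sector around the time axis. iii) Without an additional hypothesis the subextremal statement is false: a generic conormal radiation field is attained by no linear wave of locally finite energy at the horizon. The main new ingredient is an ansatz with superexponentially small error, built from Laplace transforms of measures on a cone.
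\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the partial scattering problem
\begin{equation}\label{eq:main}
\Box_g\phi=\mathcal N[\phi],\qquad r\phi|_{\scri}=\psi_\scri,\qquad\text{where}\quad \mathcal N=0\quad\text{or}\quad\mathcal N[\phi]=\phi^3+g^{-1}(\mathrm d\phi,\mathrm d\phi),
\end{equation}
near timelike infinity of a black hole spacetime. Only the radiation field $\psi_\scri$ on future null infinity is given. The task is to find matching data on the event horizon $\hor$, that is, data for which the solution is smooth across $\hor$.

Let $\tau$ be a hyperboloidal time function. We write $\psi_\scri\in\cO(\tau^{1-q})$ if $\psi_\scri$ and all its derivatives along $\tau\p_\tau$ and the rotations $\Omega_i$ are $O(\tau^{1-q})$. Angelopoulos and Kadar \cite[Theorem 1.3]{AK} solved \eqref{eq:main} on extremal Reissner--Nordstr\"om for all such data with $q>3/2$.

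\begin{theorem}[Rough version]
Let $\psi_\scri\in\cO(\tau^{1-q})$.
\begin{itemize}
\item[i)] On extremal Reissner--Nordstr\"om, matching data exist whenever $q>1$. The statement fails for $q=1$.
\item[ii)] On subextremal Kerr--Newman, matching data exist if $q>1$ and $\psi_\scri$ extends holomorphically, with the same decay, to a sector in $\tau$.
\item[iii)] On subextremal Kerr--Newman with $\mathcal N=0$, a generic $\psi_\scri$ has no matching data, however large $q$ is.
\end{itemize}
\end{theorem}

We review earlier work in Section~\ref{sec:motivation}, give precise statements in Section~\ref{sec:results}, and describe the proofs in Section~\ref{sec:ideas}.

\subsection{Motivation}\label{sec:motivation}

\subsubsection{Extremal black holes}
When the surface gravity $\kappa$ vanishes, backwards evolution amplifies transversal derivatives at $\hor$ only polynomially. Angelopoulos, Aretakis and Gajic \cite{AAG} showed that linear waves with superpolynomially decaying scattering data are smooth. The passage to slowly decaying data is the subject of \cite{AK}. Its authors point out that their threshold $q>3/2$ is not optimal, that their ansatz tolerates smaller $q$, and that their energy estimate imposes a separate restriction. Their solutions decay like $\tau^{-q+\epsilon}$.

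\subsubsection{Subextremal black holes}
For $\kappa>0$ the amplification is exponential, and the vacuum spacetimes of Dafermos, Holzegel and Rodnianski \cite{DHR} start from exponentially decaying data. Polynomially decaying data can produce infinite local energy at $\hor$ \cite{DRSR,DSR}. As explained in \cite{AK}, a smooth solution calls for an ansatz with superexponentially small error. The one constructed there has only superpolynomially small error.

The closest result is due to Masaood \cite{Mas}. He describes the scattering data of linear waves on Schwarzschild that are supported on a fixed spherical harmonic and have finite local energy at $\hor$. For $\ell=0$, he shows that the possible radiation fields are the sums of an exponentially decaying function and a function whose Fourier transform decays roughly like $e^{-4\pi M|\omega|}$. For finite energy solutions on Schwarzschild, this already exhibits the obstruction in iii), and it shows that some analyticity is unavoidable in ii). Our results allow rotation and charge and involve no restriction to modes. Part ii) is nonlinear and gives $C^\infty$ solutions.

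\subsection{Main results}\label{sec:results}

Let $g$ be a Kerr--Newman metric with parameters $(M,a,Q)$ and event horizon $\{r=r_+\}$. We use the coordinates $(\tau,r,\omega)$ of Section~\ref{sec:setup} and put $T=\p_\tau$. There are two cases, each with a region that crosses $\hor$ and a set $\mathcal V$ of vector fields.
\begin{itemize}
\item[(E)] $a=0$ and $|Q|=M=1$. Fix $\mathfrak t\in(0,2)$ and set
\[
\mathcal M_{\tau_0}=\{\tau>\tau_0,\ (r-1)\tau\ge-\mathfrak t\},\qquad\mathcal V=\{\tau T,\ (r-1)\p_r,\ \tau^{-1}\p_r,\ \Omega_i\}.
\]
\item[(S)] $a^2+Q^2<M^2$. Fix $r_0\in(M,r_+)$ and set
\[
\mathcal M_{\tau_0}=\{\tau>\tau_0,\ r\ge r_0\},\qquad \mathcal V=\{\tau T,\ r\p_r,\ \Omega_i\}.
\]
\end{itemize}
The normalisation $M=1$ in (E) is harmless, since the proofs allow any positive coefficient in front of $\phi^3$. We write $f\in\cO(w)$ if $f$ is smooth and $|\mathcal V^\alpha f|\le C_\alpha w$ for all $\alpha$, and we define
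\[
\X^q=\cO\big(\tau^{1-q}(\tau+r)^{-1}\big).
\]
In case (E) this is the conormal space with weights $(1,q,q,q)$ of \cite{AK}. The leading term of our solutions is the flat free wave
\begin{equation}\label{eq:phi0}
\phi_0(\tau,r,\omega)=-\frac1{2\pi}\int_{\Sp}(T\psi_\scri)\big(\tau+r(1-\omega\cdot\omega'),\omega'\big)\dd\omega'.
\end{equation}

\begin{theorem}[Extremal case, sharp range]\label{thm:E}
In case (E), let $q>1$, $\psi_\scri\in\cO(\tau^{1-q})$ and $0<\delta<\min(1,2q-2)$. For $\tau_0$ large, \eqref{eq:main} has a smooth solution on $\mathcal M_{\tau_0}$ with
\begin{equation}\label{eq:concl}
\phi\in\X^q,\qquad\phi-\phi_0\in\X^{q+\delta},\qquad \phi|_\hor=-\frac1{2\pi}\int_{\Sp}T\psi_\scri\dd\omega+\cO(\tau^{-q-\delta}).
\end{equation}
On the other hand, $\psi_\scri=1$ is not attained by any solution in $\X^q$ with $q>3/4$. Thus the existence statement fails at $q=1$, even if a loss of $\tau^\epsilon$ is allowed.
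\end{theorem}

We call a real function $\psi_\scri$ \emph{sectorial of order $q$} if it extends holomorphically in $\tau$ to some set $\{|\tau|>C,\ |\arg\tau|<c\}$, where it satisfies $|\Omega^\alpha\psi_\scri|\le C_\alpha|\tau|^{1-q}$ for all $\alpha$. No analyticity in $\omega$ is required. Such functions lie in $\cO(\tau^{1-q})$ by Cauchy's estimates.

\begin{theorem}[Subextremal case, existence]\label{thm:S}
In case (S), let $\psi_\scri$ be sectorial of order $q>1$ and let $0<\delta<\min(1,2q-2)$. For $\tau_0$ large, \eqref{eq:main} has a smooth solution on $\mathcal M_{\tau_0}$ satisfying \eqref{eq:concl}.
\end{theorem}

\begin{remark}[Polyhomogeneous data]
Theorem~\ref{thm:S} covers every finite sum of terms $a_j(\omega)\tau^{-p_j}\log^{k_j}\tau$ with $p_j>0$ and $a_j\in C^\infty(\Sp)$. Every infinite series of such terms with $p_j\to\infty$ is the asymptotic expansion of the radiation field of a smooth solution. Indeed, as in the Borel--Ritt theorem, multiplying the $j$-th term by $1-e^{-\epsilon_j\tau}$, with $\epsilon_j\to0$ fast enough, gives a sectorial sum.
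\end{remark}

\begin{theorem}[Subextremal case, generic non-existence]\label{thm:N}
In case (S), call $\psi_\scri$ attainable if, for some $\tau_0$, there is $\phi\in H^1_{\rm loc}(\{\tau\ge\tau_0,\ r\ge r_+\})$ with $\Box_g\phi=0$ and $r\phi\to\psi_\scri$ in $L^2_{\rm loc}([\tau_0,\infty)\times\Sp)$ as $r\to\infty$. For each $q\in(1,\infty]$, the attainable functions form a meagre subset of the Fr\'echet space $\cO(\tau^{1-q})$ of functions on $[1,\infty)\times\Sp$.
\end{theorem}

Here nothing is assumed about the horizon data, or about the growth of $\phi$ as $\tau\to\infty$.

\begin{remark}[What is not proved]
Theorem~\ref{thm:N} concerns the linear equation. We do not know whether the cubic term allows all conormal data to be attained in case (S), and we do not claim that sectoriality is necessary. We do not treat rotating extremal black holes or the multi-black hole backgrounds of \cite{AK}.
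\end{remark}

\subsection{Ideas of the proof}\label{sec:ideas}
As in \cite{AK}, we construct an approximate solution and correct it by backwards energy estimates.

\paragraph{The extremal case.}
We keep the three model problems of \cite{AK}: at the spatially compact face $\K$, at timelike infinity, and at the near horizon face $\F$. We solve them with explicit kernels, which work for every $q>1$. In the correction step, the linearised nonlinearity is a potential of size $\tau^{2-2q}$, which is integrable in time only for $q>3/2$. We put the potential into the energy. Only its time derivative then appears, and that is integrable for $q>1$.

\paragraph{The subextremal ansatz.}
We write $\phi_{\rm app}=\int e^{-\lambda\tau}\dd\mu(\lambda)$, with $\mu$ a measure on a cone in $\{\Re\lambda>0\}$. Products become convolutions, as in the Borel summation of nonlinear ODEs \cite{Cos}. The cone meets $\{\Re\lambda\le N\}$ in a bounded set. An error of size $e^{-N\tau}$ therefore requires only bounded frequencies, and trapping plays no role.

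We invert the stationary operator on functions that are regular at $\hor$ and have no radiation field. The Fredholm theory follows the pattern of \cite{Vas,War}, in which higher regularity at the horizon gives access to larger $\Re\lambda$. The inverse may have poles. We need not locate them, because measures can be swept away from them without changing their Laplace transforms. The remaining error is removed by exponentially weighted estimates, in the spirit of \cite{DHR}.

\paragraph{The obstruction.}
We test a solution against a Gaussian beam \cite{Ral,Sbi} running from the past horizon to $\scri$. As in \cite{DSR}, time translation is what detects the blue-shift: a late translate of the beam meets the initial slice in a set of exponentially small volume.

\paragraph{Overview.}
Sections~\ref{sec:setup} and \ref{sec:map} contain preliminaries. The two approximate solutions are built in Sections~\ref{sec:anE} and \ref{sec:anS} and corrected in Section~\ref{sec:scat}. The negative statements are proved in Section~\ref{sec:sharp}. No result of \cite{AK} or \cite{Mas} is used in the proofs.

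\section{Geometric and analytic prerequisites}\label{sec:setup}

\subsection{Spacetimes}
Let $\Delta=r^2-2Mr+a^2+Q^2$ and $\varrho^2=r^2+a^2\cos^2\theta$. In ingoing coordinates $(v,r,\omega)$, with $\omega=(\theta,\varphi)$, the operator $P=\varrho^2\Box_g$ is
\begin{equation}\label{eq:ingoing}
\begin{aligned}
P&=P_0+2(r^2+a^2)\p_v\p_r+2r\p_v+2a\p_v\p_\varphi+a^2\sin^2\theta\,\p_v^2,\\
P_0&=\p_r\Delta\p_r+2a\p_r\p_\varphi+\slashed\Delta.
\end{aligned}
\end{equation}
For $r>r_+$ let $r_*'=(r^2+a^2)/\Delta$ and $u=v-2r_*$. We set
\[
\tau=v-h(r),\qquad h'=\frac{2(r^2+a^2)}{\Delta+M^2},\qquad x=\frac1r.
\]
The function $\tau-u=2r_*-h$ is increasing in $r$ and smooth in $x$ at $x=0$. We normalise it to vanish there. From now on $\p_r$, including in $P_0$, is taken at fixed $(\tau,\omega)$, and $r\phi|_\scri=\lim_{r\to\infty}r\phi$. Then
\begin{equation}\label{eq:P}
\begin{gathered}
P=P_0+(2b\p_r+b')T+2a(1-h')\p_\varphi T-\gamma T^2,\\
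b=M^2h'-r^2-a^2,\qquad\gamma=M^2h'^2-a^2\sin^2\theta.
\end{gathered}
\end{equation}
In case (E) we always take $\tau\ge8$, so that $r\ge3/4$. The function $h'$ is positive and smooth in $x$, and $h'\ge2$ for $r>M$. Hence $\gamma\sim1$, and $\mathrm d\tau$ is timelike.

\subsection{Reduction of the nonlinearity}
We use Nirenberg's substitution $w=1-e^{-\phi}$, see \cite{Kla}. It turns the nonlinear equation \eqref{eq:main} into $\Box_gw=-(1-w)\log^3(1-w)$. For $q>0$ and large $\tau$, the substitution and its inverse preserve $\X^q$ and the radiation field, and $\phi-w\in\X^{2q}$. Renaming $w$ as $\phi$, it suffices to study
\begin{equation}\label{eq:F}
P\phi=\varrho^2F(\phi),\qquad F(\phi)=\phi^3F_1(\phi),
\end{equation}
where $F_1\in C^\infty(\R)$ is real analytic and non-negative near $0$. The linear case is $F_1=0$. For $q'\ge q>1$,
\begin{equation}\label{eq:nonlin}
\phi\in\X^q,\quad\phi'\in\X^{q'}\quad\Longrightarrow\quad\varrho^2\big(F(\phi+\phi')-F(\phi)\big)\in\X^{q'+2q-2},
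\end{equation}
because $\varrho^2F'(\phi+s\phi')\in\cO(\tau^{2-2q})$ uniformly for $0\le s\le1$.

\subsection{Notation}
The letter $Z$ stands for any of $T$, $x\p_x=-r\p_r$ and $\Omega_i$. We write $\Diff^k(Z)$ for operators of order at most $k$ in these vector fields, with coefficients smooth in $(x,\omega)$ up to $x=0$. Those not involving $T$ form $\Diffb^k$.

A quantity is \emph{negligible} if, for every $N$, it is $O(\tau^{-N})$ in case (E), or $O(e^{-N\tau})$ in case (S). A function $\phi_{\rm app}\in\X^q$ is an \emph{ansatz} if $r(P\phi_{\rm app}-\varrho^2F(\phi_{\rm app}))$ and all its $Z$-derivatives are negligible, uniformly in $(r,\omega)$.

We fix $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\bar\chi=1-\chi$.

\section{Mapping properties of the wave operator}\label{sec:map}

Regard $(\tau,r,\omega)$ as retarded coordinates on Minkowski space, and let
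\[
P_\eta=r^2\Box_\eta=\p_rr^2\p_r+\slashed\Delta-2rT\p_rr.
\]
From \eqref{eq:P} we read off
\begin{gather}
P-P_\eta\in\Diffb^1\,\p_r+\Diffb^1\,T-\gamma T^2,\label{eq:diff}\\
\hat P:=rPr^{-1}\in2T\p_x+\Diff^2(Z).\label{eq:hatP}
\end{gather}
The operator $\hat P$ is formally symmetric with respect to $\mathrm d\tau\dd x\dd\omega$. Its principal symbol is smooth and Lorentzian up to $x=0$, and $\{x=0\}$ is null. For $\psi=r\phi$, equation \eqref{eq:F} reads
\[
\hat P\psi=\hat F(\psi),\qquad\hat F(\psi)=(1+a^2x^2\cos^2\theta)\,\psi^3F_1(x\psi).
\]
In case (E), with primes denoting $x$-derivatives,
\begin{equation}\label{eq:hatPE}
\hat P=-\gamma T^2+(2\beta\p_x+\beta')T+\p_xD\p_x+\slashed\Delta-2x(1-x),
\end{equation}
where $D=x^2(1-x)^2$ and $\beta=-b/r^2$. The function $\beta$ is smooth in $x$, with $\beta(0)=1$ and $\beta(1)=-1$.

\begin{lemma}[Flat solutions]\label{lem:flat}
Suppose that, for all $i,j,\alpha$,
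\begin{equation}\label{eq:flat}
|T^i\p_r^j\Omega^\alpha\phi|\lesssim\tau^{1-q-i}(\tau+r)^{-1-j}.
\end{equation}
Then $\phi\in\X^q$ and $(P-P_\eta)\phi\in\X^{q+1}$. If $q>1$ and $\psi_\scri\in\cO(\tau^{1-q})$, then $\phi_0$ satisfies \eqref{eq:flat}, $P_\eta\phi_0=0$ and $r\phi_0|_\scri=\psi_\scri$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:diff}. The function $\phi_0$ is a superposition of plane waves, so $P_\eta\phi_0=0$. Let $A_s$ be the average over the circle $\{\omega':1-\omega\cdot\omega'=s\}$. It commutes with rotations, and
\[
\phi_0=-\int_0^2(A_sT\psi_\scri)(\tau+rs,\omega)\dd s.
\]
Hence $|T^i\p_r^j\Omega^\alpha\phi_0|\lesssim\int_0^2s^j(\tau+rs)^{-q-i-j}\dd s$, which gives \eqref{eq:flat} since $q>1$. Substituting $s'=rs$ and using dominated convergence, $r\phi_0\to-\int_0^\infty T\psi_\scri(\tau+s')\dd s'=\psi_\scri$.
\end{proof}

\section{Ansatz in the extremal case}\label{sec:anE}

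In this section we work in case (E) on a fixed region $\mathcal M_{\tau_1}$, and put $\zeta=r-1$ and $z=\zeta\tau$.

\begin{prop}\label{prop:anE}
Under the hypotheses of Theorem~\ref{thm:E}, there is an ansatz $\phi_{\rm app}\in\phi_0+\X^{q+\delta}$ with radiation field $\psi_\scri$.
\end{prop}

The proof iterates the following linear statement.

\begin{lemma}\label{lem:param}
Let $p>1$, $\epsilon>0$ and $f\in\X^{p+2\epsilon}$. There is $\phi\in\X^p$ with $r\phi|_\scri=0$ and $P\phi-f\in\X^{p+1}$.
\end{lemma}

After increasing $p$ slightly and decreasing $\epsilon$, we may assume that $p\notin\mathbb Z$ and $\epsilon<1$. The next three subsections construct $\phi=\phi_\K+\phi_++\phi_\F$.

\subsection{Solvability on the spatially compact face}
On $\zeta>0$ we have $P_0=(\zeta\p_\zeta)^2+\zeta\p_\zeta+\slashed\Delta$. On the $\ell$-th spherical harmonics this is a constant coefficient operator in $\log\zeta$, with roots $\ell$ and $-\ell-1$. For $s\notin\mathbb Z$ it is inverted on $\zeta^sL^\infty$ by a convolution of norm at most $|(s-\ell)(s+\ell+1)|^{-1}$. Angular regularity allows us to sum over the harmonics. Thus $P_0$ is invertible on the functions that are $O(\tau^{s'}\zeta^s)$ together with all derivatives along $\tau T,\zeta\p_\zeta,\Omega_i$, for any $s'$.

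Let $\rho=(\zeta+\zeta^{-1})/\tau$, and consider the set $\{\zeta>0,\ \rho<1\}$. There $\tau^{-1}<\zeta<\tau$, the vector field $\tau^{-1}\p_r$ is redundant, and $\X^p=\cO(\tau^{-p})$. By \eqref{eq:P}, $P-P_0$ maps $\cO(\tau^{-p}\rho^s)$ to $\cO(\tau^{-p}\rho^{s+1})$. Define
\[
\phi^0=P_0^{-1}\big(\chi(4\rho)f\big),\qquad\phi^{j}=-P_0^{-1}\big(\chi(4\rho)(P-P_0)\phi^{j-1}\big),
\]
with the inverses chosen as follows. The first source is $\cO(\tau^{-p-\epsilon}\zeta^{-\epsilon})$. Inverting with $s=-\epsilon$ gives $\phi^0\in\cO(\tau^{-p})$ on $\{\rho<1\}$. Inductively, the $j$-th source is $\cO(\tau^{-p}\rho^{j-1/2})$. We split it with $\chi(\zeta)$ and invert the two pieces with $s=\mp(j-1/2)$. This gives $\phi^j\in\cO(\tau^{-p}\rho^{j-1/2})$.

On $\{\rho\le1/4\}$ we have $P\sum_{j\le J}\phi^j-f=(P-P_0)\phi^J$. Let $\phi_\K=\sum_j\chi(\rho/\epsilon_j)\phi^j$ be a Borel sum, with $\epsilon_j\le1/4$ tending to zero fast enough, extended by zero to $\zeta\le0$. Then $\phi_\K$ and $f-P\phi_\K$ lie in $\X^p$, and the latter is $\cO(\tau^{-p}\rho^N)$ on $\{\zeta>0,\ \rho<1\}$ for all $N$. It remains to solve away
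\[
f_+=\bar\chi(\zeta)(f-P\phi_\K)\qquad\text{and}\qquad f_\F=\chi(\zeta)(f-P\phi_\K).
\]

\subsection{Solvability on timelike infinity}
View $r^{-2}f_+$ as a function on Minkowski space. It vanishes to infinite order as $r/\tau\to0$. Therefore it is $O(\tau^{1-p}(\tau+r)^{-3})$ together with all derivatives along the scaling and Lorentz vector fields.

Let $\phi_+$ be the advanced solution of $\Box_\eta\phi_+=r^{-2}f_+$. The advanced kernel has a sign, so we can compare with a radial source. With $w=\tau+2r$, d'Alembert's formula gives
\[
r|\phi_+|\lesssim\int_\tau^w\int_w^\infty\tau'^{\,1-p}w'^{\,-2}\dd w'\dd\tau'=\frac1w\int_\tau^w\tau'^{\,1-p}\dd\tau'.
\]
Since $p>1$, it follows that $r\phi_+|_\scri=0$ and $|\phi_+|\lesssim\tau^{1-p}(\tau+r)^{-1}$. The kernel is Lorentz invariant and homogeneous, so the same bound holds for all scaling and Lorentz derivatives.

The scaling field is $\tau T+r\p_r$, and the radial combination of the boosts is $-\tau T+(\tau+r)\p_r$. Thus $\phi_+$ satisfies \eqref{eq:flat} with exponent $p$. Lemma~\ref{lem:flat} gives $\phi_+\in\X^p$ and $P\phi_+-f_+\in\X^{p+1}$.

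\subsection{Solvability across the horizon}
Let $P_\F=2T\p_\zeta+P_0$. This is the wave operator of the near horizon metric $-\zeta^2\mathrm d\tau^2+2\,\mathrm d\tau\,\mathrm d\zeta+\slashed g$, which is scalar flat and conformally flat. Explicitly, for $z>-2$ put
\[
R=\frac1{\tau(2+z)},\qquad X=(R-\tau^{-1},\,R\omega)\in\R^{1+3}.
\]
The metric is $R^{-2}$ times the Minkowski metric in $X$, so
\[
P_\F(R\tilde\phi)=R^3\Box_X\tilde\phi.
\]
The Minkowskian retarded time $X^0-R$ equals $-1/\tau$. Each set $\{z\ge-\mathfrak t'\}$ with $\mathfrak t'<2$ becomes a cone with vertex $X=0$, on which $|X|\sim1/\tau$.

Multiplying $f_\F$ by $\bar\chi(\tau/\tau_1)$ changes it by an element of $\X^{p+1}$, so we do this. We then extend it in the variable $z$, by Seeley's extension, to a function supported in $\{z\ge-\mathfrak t'\}$, where $\mathfrak t<\mathfrak t'<2$. It vanishes to infinite order as $z\to\infty$, that is, at the axis $R=0$. Hence $\tilde f=R^{-3}f_\F$ is smooth on $\R^{1+3}\setminus\{0\}$, has bounded support, and satisfies $|\p_X^\alpha\tilde f|\lesssim|X|^{p-3-|\alpha|}$.

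Decompose $\tilde f=\sum_j\tilde f_j$ dyadically, with $\tilde f_j$ supported in $|X|\sim2^{-j}$, and let $\tilde\phi_j$ be the retarded solution of $\Box_X\tilde\phi_j=\tilde f_j$. On the cone, $\tilde\phi_j$ vanishes for $|X|\ge C2^{-j}$, because retarded time does not decrease along future causal curves. By scaling,
\[
|\p^\alpha\tilde\phi_j|\lesssim2^{-j(p-1-|\alpha|)}\qquad\text{for }|X|\le C2^{-j}.
\]
Let $\Pi_j$ be the Taylor polynomial of $\tilde\phi_j$ at $0$ of degree $d=\lfloor p-1\rfloor$. It solves the wave equation, since $\tilde f_j$ vanishes near $0$. On the cone,
\[
|\p^\alpha(\tilde\phi_j-\Pi_j)|\lesssim2^{-j(p-1-|\alpha|)}\cdot
\begin{cases}(2^j|X|)^{\max(d+1-|\alpha|,0)},&2^j|X|\le C,\\ (2^j|X|)^{d-|\alpha|},&2^j|X|>C.\end{cases}
\]
As $d<p-1<d+1$, the sum $\tilde\phi=\sum_j(\tilde\phi_j-\Pi_j)$ converges there. It satisfies $\Box_X\tilde\phi=\tilde f$ and $|\p^\alpha\tilde\phi|\lesssim|X|^{p-1-|\alpha|}$. Consequently $R\tilde\phi\in\cO(\tau^{-p}(2+z)^{-1})$.

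Set $\phi_\F=\chi(\zeta/2)R\tilde\phi\in\X^p$. The cutoff produces an error supported in $2\le\zeta\le4$, where $R\tilde\phi\in\cO(\tau^{-p-1})$. Moreover
\[
P-P_\F=2(b-1)T\p_r+b'T-\gamma T^2
\]
gains a factor $\tau^{-1}$ on $\{\zeta\le4\}$, since $b=1$ at $r=1$. Thus $P\phi_\F-f_\F\in\X^{p+1}$. This proves Lemma~\ref{lem:param}.\qed

\subsection{Iteration scheme}
\begin{proof}[Proof of Proposition~\ref{prop:anE}]
Let $\delta_0=\min(1,2q-2)>\delta$ and $q_n=q+n\delta$. By Lemma~\ref{lem:flat} and \eqref{eq:nonlin}, $\phi_0$ solves \eqref{eq:F} modulo $\X^{q+\delta_0}$. Suppose that $\phi_0+\dots+\phi_{n-1}$ solves it modulo $\X^{q_{n-1}+\delta_0}$. Apply Lemma~\ref{lem:param} with $p=q_n$ to minus the error. We obtain $\phi_n$ with zero radiation field and $\phi_n,P\phi_n\in\X^{q_n}$. By \eqref{eq:nonlin}, $\phi_0+\dots+\phi_n$ solves \eqref{eq:F} modulo $\X^{q_n+\delta_0}$.

Before summing we must control the effect of time cutoffs near $\scri$. On $\{x\le1/2\}$, \eqref{eq:hatP} gives $T\p_x(r\phi_n)\in\cO(\tau^{1-q_n})$. If $q_n>2$, integration from $\tau=\infty$ at fixed $x>0$ gives $\p_x(r\phi_n)\in\cO(\tau^{2-q_n})$. On $\{x\ge1/2\}$, $P$ preserves each $\X^p$. It follows that $\bar\chi(\tau/t)\phi_n$ and $P(\bar\chi(\tau/t)\phi_n)$ both tend to zero in $\X^{q_n-2}$ as $t\to\infty$. Set
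\[
\phi_{\rm app}=\phi_0+\sum_{n\ge1}\bar\chi(\tau/t_n)\phi_n.
\]
Here $t_n\to\infty$ is chosen so that, when $q_n>2$, the first $n$ seminorms in $\X^{q_n-2}$ of the $n$-th term and of its image under $P$ are at most $2^{-n}$. Comparison with the partial sums, using \eqref{eq:nonlin}, shows that the error of $\phi_{\rm app}$ lies in every $\X^N$. The sum is locally finite in $\tau$, so its radiation field is $\psi_\scri$.
\end{proof}

\section{Ansatz in the subextremal case}\label{sec:anS}

In this section we work in case (S) and prove the following.

\begin{prop}\label{prop:anS}
Under the hypotheses of Theorem~\ref{thm:S}, there is a real ansatz $\phi_{\rm app}\in\phi_0+\X^{q+\delta}$ with radiation field $\psi_\scri$.
\end{prop}

\subsection{Solvability at fixed frequency}
Let $P(\lambda)$ and $P_\eta(\lambda)$ be obtained from $P$ and $P_\eta$ by replacing $T$ with $-\lambda$. Fix $\varepsilon\in(0,1)$ and an open cone $\Lambda'=\{\lambda\ne0:|\arg\lambda|<\vartheta'\}$ with $\vartheta'<\pi/2$. On this cone $\Re\lambda\sim|\lambda|$.

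Let $H^k$ be the space of functions on $\{r\ge r_0\}$ with finite norm
\[
\|\Phi\|_k=\sum_{|\alpha|\le k}\|r^\varepsilon(r\p_r,\Omega)^\alpha\Phi\|_{L^2(r^{-1}\mathrm dr\dd\omega)}.
\]
Let $\D^k\subset H^{k+1}$ be the closure of $C_c^\infty([r_0,\infty)\times\Sp)$ in the norm
\[
\|\Phi\|_{k,\lambda}=\|\Phi\|_{k+1}+\|P_0\Phi\|_k+|\lambda|\,\|r\Phi\|_k+|\lambda|\,\|r^2\p_r\Phi\|_k.
\]
This space does not depend on $\lambda\neq0$, and $P(\lambda):\D^k\to H^k$ is a holomorphic family. For $k\ge2$, elements of $\D^k$ are $O(r^{-1-\varepsilon})$, so they carry no radiation field.

\begin{prop}\label{prop:stat}
There are $k_0\geq2$, $c_0>0$ and a countable set $\mathcal E\subset\Lambda'$ with the following properties.
\begin{itemize}
\item[a)] If $k\ge k_0$, $\lambda\in\Lambda'$ and $\Re\lambda\le c_0$, then $P(\lambda):\D^k\to H^k$ has an inverse $G(\lambda)$, and $\|G(\lambda)f\|_{k,\lambda}\le C_k\|f\|_k$.
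\item[b)] On each compact subset of $\Lambda'\setminus\mathcal E$, the inverse $G(\lambda):H^k\to\D^k$ exists and is continuous in $\lambda$ for all sufficiently large $k$.
\end{itemize}
\end{prop}

We start with the flat operator.

\begin{lemma}\label{lem:flatstat}
For $\Phi\in C_c^\infty((r_0,\infty)\times\Sp)$, uniformly in $\lambda\in\Lambda'$,
\begin{equation}\label{eq:flatstat}
\|\Phi\|_{k+2}+|\lambda|\,\|r\Phi\|_k+|\lambda|\,\|r^2\p_r\Phi\|_k\lesssim_k\|P_\eta(\lambda)\Phi\|_k.
\end{equation}
\end{lemma}
\begin{proof}
Let $f=P_\eta(\lambda)\Phi=r^2e^{-\lambda r}(\Delta_{\R^3}-\lambda^2)e^{\lambda r}\Phi$. Then
\[
\Phi(y)=-\int_{\R^3}\frac{e^{-\lambda(|y-y'|+|y|-|y'|)}}{4\pi|y-y'|}\,\frac{f(y')}{|y'|^2}\dd y'.
\]
Put $s=\Re\lambda$. Schur's test on the sphere gives
\[
\|\Phi(r)\|_{L^2(\Sp)}\le\int_0^\infty K(r,r')\,\|f(r')\|_{L^2(\Sp)}\frac{\mathrm dr'}{r'},\qquad K=\frac{e^{-2s(r-r')_+}-e^{-2sr}}{2sr}.
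\]
For $r'\ge r$ we have $K\lesssim(1+sr)^{-1}$. For $r'<r$ we have $K\lesssim(r'/r)\,e^{-2s(r-r')}(1+sr')^{-1}$. In both cases $(1+sr)K\lesssim\min(1,r'/r)$. Since $0<\varepsilon<1$, Young's inequality in $\log r$ yields
\begin{equation}\label{eq:L2}
\|(1+|\lambda|r)\Phi\|_0\lesssim\|f\|_0.
\end{equation}

Next, localise $r\Phi$ to $r\sim2^j$ and rescale to $r\sim1$. We get a compactly supported $\Psi$ with $\Psi''+r^{-2}\slashed\Delta\Psi+2L\Psi'=\tilde f$, where $L=2^j\lambda$. Pairing with $\Psi'$ gives, in $L^2$ norms,
\[
2\Re L\,\|\Psi'\|^2\le\|\tilde f\|\,\|\Psi'\|+C\|\Psi\|\,\|\slashed\Delta\Psi\|.
\]
Together with the elliptic estimate for $\p_r^2+r^{-2}\slashed\Delta$, this implies
\[
\|\nabla^2\Psi\|+|L|\,\|\Psi'\|\lesssim\|\tilde f\|+(1+|L|)\|\Psi\|.
\]
We square and sum in $j$ with the appropriate weights. The commutators with the cutoffs contribute $\|\Phi\|_1+|\lambda|\|r\Phi\|_0$. Interpolation and \eqref{eq:L2} then give \eqref{eq:flatstat} for $k=0$.

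The general case follows by induction. Rotations commute with $P_\eta(\lambda)$, and the commutator $[P_\eta(\lambda),r\p_r]=-2\lambda r\p_rr$ is controlled by the previous step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
\emph{Step 1, a semi-Fredholm estimate.}
We claim that for each $N\ge1$ there is $k(N)\ge2$, increasing in $N$, such that
\begin{equation}\label{eq:semi}
\|\Phi\|_{k,\lambda}\le C\big(\|P(\lambda)\Phi\|_k+\|\Phi\|_{L^2(r\le C)}\big),\qquad C=C(k,N),
\end{equation}
for $k\ge k(N)$ and all $\lambda\in\Lambda'$ with $|\lambda|\le N$. We may assume that $\Phi$ is smooth with bounded support. Let $f=P(\lambda)\Phi$.

Suppose first that $\Phi$ is supported in $\{r\ge r_1\}$. By \eqref{eq:diff},
\[
\|(P(\lambda)-P_\eta(\lambda))\Phi\|_k\lesssim r_1^{-1}\|\Phi\|_{k+2}+|\lambda|\|\Phi\|_{k+1}+|\lambda|^2\|\Phi\|_k.
\]
The last term is $\lesssim Nr_1^{-1}|\lambda|\|r\Phi\|_k$, and the middle one is $\lesssim\|\Phi\|_{k+2}^{1/2}(|\lambda|^2\|\Phi\|_k)^{1/2}$. So for $r_1=r_1(k,N)$ large, \eqref{eq:flatstat} holds with $P(\lambda)$ in place of $P_\eta(\lambda)$.

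Suppose next that $\Phi$ is supported in $\{r\le 4r_1\}$. The function $U=\p_r^k\Phi$ satisfies
\[
\Delta U''+\big((k+1)\Delta'-2\lambda b+2a\p_\varphi\big)U'+\slashed\Delta U-2a\lambda(1-h')\p_\varphi U=\p_r^kf+\dots,
\]
where the dots contain at most $k$ derivatives of $\Phi$. Multiply by $r\overline{U'}$, integrate against $\mathrm dr\dd\omega$ and take the real part. The term $2a\p_\varphi U'$ drops out. The boundary term at $r_0$ is $\frac{r_0}2\int(|\slashed\nabla U|^2-\Delta|U'|^2)\dd\omega$, which is non-negative since $\Delta(r_0)<0$. The remaining integrand on the left is at least
\[
\Big((k+\tfrac12)r\Delta'-\tfrac12\Delta-2rb\Re\lambda-CN^2r^2\Big)|U'|^2+\tfrac14|\slashed\nabla U|^2.
\]
On $\{r\ge r_0\}$ we have $r\Delta'\gtrsim r^2$, $\Delta\le r^2$, and $b$ is bounded above. So the bracket is at least $1$ for $k\ge k(N)$, where $k(N)$ does not depend on $r_1$.

This bounds $\p_r^{k+1}\Phi$ and $\slashed\nabla\p_r^k\Phi$ by $\|f\|_k+\|\Phi\|_k$. The equation expresses $\slashed\Delta\Phi$ through $f$, $\p_r^2\Phi$, $\p_r\p_\varphi\Phi$ and lower order terms. By elliptic regularity on $\Sp$ and induction on the number of angular derivatives, we obtain $\|\Phi\|_{k+1}\lesssim\|f\|_k+\|\Phi\|_k$. The equation and interpolation now give \eqref{eq:semi} for such $\Phi$.

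A general $\Phi$ is split with $\chi(r/r_1)$. The commutator is supported where $P_0$ is elliptic. By interior elliptic estimates it is bounded by the right side of \eqref{eq:semi}. This proves the claim.

\emph{Step 2, zero frequency.}
Let $\Phi\in H^2$ solve $P_0\Phi=0$. Its $(\ell,m)$ component solves
\[
(\Delta\Phi')'+2iam\Phi'-\ell(\ell+1)\Phi=0.
\]
This operator maps polynomials of degree at most $\ell$ to polynomials of degree less than $\ell$, so it annihilates a non-zero polynomial. The indicial roots at $r_+$ are $0$ and $-2iam/\Delta'(r_+)$. Hence the polynomial does not vanish at $r_+$, and a second solution has no finite limit there. Our component is continuous, so it is a multiple of the polynomial on all of $[r_0,\infty)$. No non-zero polynomial lies in $H^0$. Thus $\Phi=0$.

\emph{Step 3, small frequencies.}
Let $k_0=k(1)$. We claim that, for all small $\lambda\in\Lambda'$,
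\begin{equation}\label{eq:small}
\|\Phi\|_{k,\lambda}\le C_k\|P(\lambda)\Phi\|_k,\qquad k\ge k_0.
\end{equation}
If this fails for $k=k_0$, there are $\lambda_n\to0$ and $\Phi_n$ with $\|\Phi_n\|_{k_0,\lambda_n}=1$ and $P(\lambda_n)\Phi_n\to0$. A subsequence converges weakly in $H^{k_0+1}$ and strongly in $L^2_{\rm loc}$. The limit is non-zero by \eqref{eq:semi} and is annihilated by $P_0$, contradicting Step 2. The estimate for $k>k_0$, in the same range of $\lambda$, then follows from \eqref{eq:semi}.

\emph{Step 4, surjectivity.}
Fix $k\ge k_0$. For sufficiently small $\lambda$, the operator $P(\lambda)+\gamma\lambda^2$ also satisfies \eqref{eq:small}, so it is injective with closed range. It acts on each $(\ell,m)$ component as an ODE whose only singular point in $[r_0,\infty)$ is $r_+$. The indicial roots there are $0$ and $(2\lambda b(r_+)-2iam)/\Delta'(r_+)$. For small $\lambda$ the latter has real part less than $1$.

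Let $f(r)$ be smooth, of bounded support, and polynomial near $r_+$. Frobenius' method gives a solution with source $f$, and a non-zero homogeneous solution $\Phi_{\rm h}$, both smooth on $[r_0,\infty)$. At infinity the homogeneous equation has the form
\[
\Phi''+\big(2\lambda+O(r^{-1})\big)\Phi'+O(r^{-1})\Phi=0,
\]
with coefficients analytic in $1/r$. It therefore has an exponentially decaying solution. By injectivity, this solution is independent of $\Phi_{\rm h}$. Subtracting a multiple of $\Phi_{\rm h}$ from the solution with source $f$, we obtain one in $\D^k$.

Hence the range is dense, and $P(\lambda)+\gamma\lambda^2$ is invertible. By a Neumann series, $P(\lambda)$ is invertible for sufficiently small $\lambda$.

\emph{Step 5, conclusion.}
Let $k\ge k(N)$. By \eqref{eq:semi}, $P(\lambda)$ is semi-Fredholm on the connected set $\Lambda'\cap\{|\lambda|<N\}$. By Step 4 its index is zero. With \eqref{eq:small}, this proves a). By the analytic Fredholm theorem, $P(\lambda)$ is invertible for $k=k(N)$ outside a discrete set $\mathcal E_N$. Outside $\mathcal E_N$ it is then injective, and hence invertible, for all $k\ge k(N)$. Take $\mathcal E=\bigcup_{N\in\mathbb N}\mathcal E_N$.
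\end{proof}

\subsection{Laplace transforms}
We now fix the parameters. Choose $\tau_1>0$ and $\alpha_0\in(0,\pi/2)$ so that the domain of $\psi_\scri$ contains the closed sector $\Sigma$ with vertex $\tau_1$ and half-angle $\alpha_0$. Let $p_1=q-1+\delta$. Choose a non-integer $p\in(0,q-1]$ and $\varepsilon\in(0,1)$ with
\begin{equation}\label{eq:exponents}
p_1+\varepsilon<\min(p+1,3p).
\end{equation}
Apply Proposition~\ref{prop:stat} with some $\vartheta'>\pi/2-\alpha_0$. As $\mathcal E$ is countable, we can choose $\vartheta\in(\pi/2-\alpha_0,\vartheta')$ so that $\mathcal E$ misses the two boundary rays of
\[
\Lambda=\{\lambda\ne0:|\arg\lambda|\le\vartheta\}.
\]
For the same reason, after decreasing $c_0$, we can choose $c_n\to\infty$ with $c_n<c_{n+1}\le2c_n$ so that $\mathcal E$ misses all the lines $\Re\lambda=c_n$, $n\ge0$.

\begin{lemma}[Representation of the data]\label{lem:data}
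For $\tau>\tau_1+1$ we have $\psi_\scri(\tau)=\int_{\p\Lambda}e^{-\lambda\tau}\check\psi(\lambda)\,|\mathrm d\lambda|$, where $\check\psi(\bar\lambda)=\overline{\check\psi(\lambda)}$ and
\[
\|\check\psi(\lambda)\|_{C^k(\Sp)}\lesssim_k|\lambda|^{p-1}e^{(\tau_1+1)\Re\lambda}.
\]
\end{lemma}
\begin{proof}
Let $n=\lceil p\rceil$. Integrate $\psi_\scri$ from infinity $n-1$ times, and then once from $\tau_1$. This gives $\Psi$ with $\Psi^{(n)}=\psi_\scri$ and $\|\Psi(w)\|_{C^k}\lesssim|w|^{n-p}$ on $\Sigma$. By Cauchy's formula,
\[
\psi_\scri(\tau)=\frac{n!}{2\pi i}\int_{\p\Sigma}\frac{\Psi(w)}{(w-\tau)^{n+1}}\dd w.
\]
On the ray $w=\tau_1+se^{\pm i\alpha_0}$ we insert
\[
\frac{n!}{(\tau-w)^{n+1}}=\int_0^{e^{\pm i\vartheta}\infty}\lambda^ne^{-\lambda(\tau-w)}\dd\lambda.
\]
Here $\Re(\lambda w)=\tau_1\Re\lambda-c|\lambda|s$, with $c=-\cos(\vartheta+\alpha_0)>0$. Fubini's theorem gives the representation, with
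\[
\|\check\psi(\lambda)\|_{C^k}\lesssim|\lambda|^ne^{\tau_1\Re\lambda}\int_0^\infty(1+s)^{n-p}e^{-c|\lambda|s}\dd s.
\]
This implies the stated bound. The symmetry holds because $\Psi$ is real on the real axis.
\end{proof}

For a measure $\mu$ on $\Lambda$ with values in a Banach space $B$, write
\[
\Lap\mu(\tau)=\int e^{-\lambda\tau}\dd\mu(\lambda),\qquad\|\mu\|_{B,t}=\int e^{-t\Re\lambda}\dd|\mu|_B,
\]
where $|\mu|_B$ is the variation. Since $\Re\lambda>0$ on $\Lambda$, this norm tends to zero as $t\to\infty$ as soon as it is finite for one $t$. The cone is closed under addition, and $\Lap(\mu*\nu)=\Lap\mu\cdot\Lap\nu$. Also $P\Lap\mu=\Lap(P(\lambda)\mu)$.

Let $B^k$, $k\ge k_0$, be the space of functions on $\{r\ge r_0\}$ that are uniformly locally of Sobolev class $W^{k,2}$ in $(\log r,\omega)$. It is a Banach algebra, up to a constant in the norm. We have
\[
B^k\cdot H^k\subset H^k,\qquad r^{-1}B^k\subset H^k\subset r^{-\varepsilon}B^k.
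\]
Call $\mu$ \emph{admissible} if, for each $k$, $\|r\mu\|_{B^k,t}<\infty$ for large $t$. For such $\mu$, define $F_*(\mu)$ and $F'_*(\mu)$ by the power series of $F$ and $F'$ at $0$, with convolution as the product. These series converge in $\|\cdot\|_{B^k,t}$ for large $t$. Since $F$ vanishes to third order, $\varrho^2F_*(\mu)$ is admissible and $\|\varrho^2F_*'(\mu)\|_{B^k,t}\to0$.

All the operations below preserve the symmetry $\mu(\bar E)=\overline{\mu(E)}$. The Laplace transforms we obtain are therefore real.

\subsection{An exponentially small error}
Let $\mu_0=\Phi_0(\lambda)|\mathrm d\lambda|$ on $\p\Lambda$, where
\[
\Phi_0(\lambda)=\lambda\int_0^2e^{-\lambda rs}A_s\check\psi(\lambda)\dd s.
\]
As in Lemma~\ref{lem:flat}, we have $\Lap\mu_0=\phi_0$, $P_\eta(\lambda)\Phi_0=0$, and
\[
|\p_r^j\Omega^\alpha\Phi_0|\lesssim(r+|\lambda|^{-1})^{-1-j}\,\|\check\psi(\lambda)\|_{C^{|\alpha|}}.
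\]
To measure polynomial decay we use $N_k(\mu;t)=\|(r+t)\mu\|_{B^k,t}$. Note that $(r+t)/(r+|\lambda|^{-1})\le1+t|\lambda|$. Lemma~\ref{lem:data} and \eqref{eq:diff} thus give, for large $t$,
\begin{equation}\label{eq:mu0}
N_k(\mu_0;t)\lesssim t^{-p},\qquad N_k(P(\lambda)\mu_0;t)\lesssim t^{-p-1}.
\end{equation}

\begin{lemma}\label{lem:low}
There is an admissible $\mu'$, supported in $\{\Re\lambda\le c_0\}$, such that
\[
e_0=P(\lambda)(\mu_0+\mu')-\varrho^2F_*(\mu_0+\mu')
\]
is admissible and supported in $\{\Re\lambda\ge c_0\}$. Moreover $\Lap\mu'\in\X^{q+\delta}$ and $r\Lap\mu'|_\scri=0$.
\end{lemma}
\begin{proof}
Let $\Re\lambda\le c_0$ and $t\ge\max(1,|\lambda|^{-1})$. By Proposition~\ref{prop:stat} a),
\[
\|r^\varepsilon(r+t)G(\lambda)f\|_{B^k}\lesssim t\,\|G(\lambda)f\|_{k,\lambda}\lesssim t\,\|f\|_k\lesssim t^\varepsilon\|(r+t)f\|_{B^k}.
\]
Let $\mu$ be supported in $\{\Re\lambda\le c_0\}$. On $\{|\lambda|\ge1/t\}$ we apply this bound directly. On $\{2^{-i}\le t|\lambda|<2^{1-i}\}$, $i\ge1$, we apply it with $2^it$ in place of $t$, noting that $e^{-2^it\Re\lambda}\ge e^{-2}$ there. We obtain
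\begin{equation}\label{eq:Gmeasure}
N_k(r^\varepsilon G(\lambda)\mu;t)\lesssim\sum_{i\ge0}(2^it)^\varepsilon N_k(\mu;2^it).
\end{equation}
Next, $\varrho^2(r+t)^{-2}$ is bounded in $B^k$, and $\|\mu\|_{B^k,t}\lesssim t^{-1}N_k(\mu;t)$. So if $t$ is large and $N_k(\mu;t),N_k(\nu;t)\le1$, then
\begin{equation}\label{eq:Fmeasure}
N_k\big(\varrho^2F_*(\mu)-\varrho^2F_*(\nu);t\big)\lesssim\big(N_k(\mu;t)+N_k(\nu;t)\big)^2N_k(\mu-\nu;t).
\end{equation}

Consider the map
\[
\mu'\longmapsto G(\lambda)\,1_{\{\Re\lambda\le c_0\}}\big(\varrho^2F_*(\mu_0+\mu')-P(\lambda)\mu_0\big)
\]
on the unit ball of the norm $\sup_{t\ge t_k}t^{p_1}N_k(\mu';t)$. By \eqref{eq:mu0}--\eqref{eq:Fmeasure}, its values satisfy $N_k\lesssim t^{\varepsilon-\min(p+1,3p)}$, and its Lipschitz constant is $\lesssim t_k^{\varepsilon-2p}$. The implicit constants do not depend on $t_k$. By \eqref{eq:exponents}, the map is a contraction for $t_k$ large. The iterates of $0$ do not depend on $k$, so a single fixed point $\mu'$ works for all $k$. It satisfies
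\[
e_0=1_{\{\Re\lambda>c_0\}}\big(P(\lambda)\mu_0-\varrho^2F_*(\mu_0+\mu')\big).
\]

Since $|\lambda|\lesssim\Re\lambda$, for large $\tau$ we have $\|(r+\tau)(\tau T)^i\Lap\mu'\|_{B^k}\lesssim N_k(\mu';\tau/2)\lesssim\tau^{-p_1}$. Bounded $\tau$ causes no difficulty, as $\mu'$ has bounded support. Hence $\Lap\mu'\in\X^{q+\delta}$. The factor $r^\varepsilon$ in \eqref{eq:Gmeasure} shows that the radiation field vanishes.
\end{proof}

\subsection{Iteration scheme}
\begin{proof}[Proof of Proposition~\ref{prop:anS}]
\emph{Step 1, sweeping.}
Let $\Lambda_n=\Lambda\cap\{c_n\le\Re\lambda\le c_{n+1}\}$. This is a compact trapezoid whose boundary avoids $\mathcal E$. Let $\mathsf h_{\lambda'}$ be harmonic measure on $\p\Lambda_n$ seen from $\lambda'\in\Lambda_n$. For a measure $e$ on $\Lambda_n$ put
\[
\mathcal S_te=e^{t\lambda}\int_{\Lambda_n}\mathsf h_{\lambda'}\,e^{-t\lambda'}\dd e(\lambda').
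\]
This is a measure on $\p\Lambda_n$. The function $\lambda\mapsto e^{-\lambda(\tau-t)}$ is harmonic, and each $\mathsf h_{\lambda'}$ is a probability measure. Hence
\begin{equation}\label{eq:sweep}
\Lap(\mathcal S_te)=\Lap e,\qquad\|\mathcal S_te\|_{B,t}\le\|e\|_{B,t}.
\end{equation}

\emph{Step 2, improving the error.}
Suppose that $\mu$ and $e_n$ are admissible, that $e_n$ is supported in $\{\Re\lambda\ge c_n\}$, and that
\begin{equation}\label{eq:stage}
P\Lap\mu-\varrho^2F(\Lap\mu)=\Lap e_n\qquad\text{for large }\tau.
\end{equation}
For $n=0$ this holds with $\mu=\mu_0+\mu'$. Put $V=\varrho^2F'_*(\mu)$ and consider the linear equation
\begin{equation}\label{eq:nu}
\nu_n=G(\lambda)\,\mathcal S_t1_{\Lambda_n}(V*\nu_n-e_n)
\end{equation}
for a measure $\nu_n$ on $\p\Lambda_n$.

Fix $k$ so large that Proposition~\ref{prop:stat} b) applies on $\p\Lambda_n$. We have $\|V\|_{B^k,t}\to0$, and the bound \eqref{eq:sweep} is uniform in $t$. So for large $t$, \eqref{eq:nu} is solved by a Neumann series in $\|\cdot\|_{H^k,t}$. We now keep this $t$ fixed. The operator $G(\lambda)$ gains one derivative, and only a bounded part of $V$ enters \eqref{eq:nu}. By induction, $\nu_n$ has finite variation in $\D^{k'}$ for every $k'\ge k$. In particular $\nu_n$ is admissible, and by \eqref{eq:nu} so is $P(\lambda)\nu_n$.

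By \eqref{eq:sweep}, the measure $\mu+\nu_n$ satisfies \eqref{eq:stage} with the admissible error
\[
e_{n+1}=1_{\Lambda\setminus\Lambda_n}(e_n-V*\nu_n)-\varrho^2\big(F_*(\mu+\nu_n)-F_*(\mu)-F_*'(\mu)*\nu_n\big).
\]
The first term is supported in $\{\Re\lambda\ge c_{n+1}\}$. The second contains the factor $\nu_n*\nu_n$, so it is supported in $\{\Re\lambda\ge2c_n\}$, and $2c_n\geq c_{n+1}$. This closes the induction.

\emph{Step 3, summation.}
Let $\psi_n=r\Lap\nu_n$. On $\p\Lambda_n$ the operator $P(\lambda)-2\lambda r\p_rr$ is bounded in $\Diffb^2$, and $|\lambda|\ge c_n$. Since $\nu_n$ and $P(\lambda)\nu_n$ are admissible, so is $r\p_r(r\nu_n)$. It follows that $x^{-\varepsilon}\psi_n$ and $\p_x\psi_n$ are $O(e^{-c_n\tau})$ together with all $Z$-derivatives. For large $\tau$ the same holds for $r\Lap e_n$. Set
\[
\phi_{\rm app}=\phi_0+\Lap\mu'+r^{-1}\sum_{n\ge0}\tilde\psi_n,\qquad\tilde\psi_n=\bar\chi(\tau-s_n)\psi_n.
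\]
Here $s_n\to\infty$ is chosen so that $x^{-\varepsilon}\tilde\psi_n$ and $\p_x\tilde\psi_n$, with up to $n$ $Z$-derivatives, are bounded by $2^{-n}e^{-c_n\tau/2}$. By \eqref{eq:hatP} and comparison with the $n$-th stage, $\hat P(r\phi_{\rm app})-\hat F(r\phi_{\rm app})$ is $O(e^{-c_n\tau/2})$ with all $Z$-derivatives. This holds for every $n$, so $\phi_{\rm app}$ is an ansatz. The sum decays exponentially and does not change the radiation field.
\end{proof}

\section{Scattering theory for the semilinear equation}\label{sec:scat}

We now correct the ansatz to an exact solution.

\begin{prop}\label{prop:scat}
In either case, let $q>1$ and let $\phi_{\rm app}\in\X^q$ be an ansatz. Decrease $\mathfrak t$, respectively increase $r_0$, by an arbitrarily small amount. Then for $\tau_0$ large there is a smooth $y$ on $\mathcal M_{\tau_0}$ such that $\phi_{\rm app}+y/r$ solves \eqref{eq:F} and $\sup_{x,\omega}x^{-1/2}|Z^\alpha y|$ is negligible for all $\alpha$.
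\end{prop}

Together with Propositions~\ref{prop:anE} and \ref{prop:anS}, this proves Theorem~\ref{thm:S} and the existence part of Theorem~\ref{thm:E}. Indeed, $y/r$ lies in every $\X^N$ and has no radiation field, and $\mathfrak t$ and $r_0$ were arbitrary. The horizon asymptotics in \eqref{eq:concl} follow by setting $r=r_+$ in \eqref{eq:phi0}.

\subsection{The truncated problem}
Let $\psi_{\rm app}=r\phi_{\rm app}$ and $f=\hat F(\psi_{\rm app})-\hat P\psi_{\rm app}$. Let $\chi_{\rm in}$ be a cutoff that vanishes near the inner boundary and equals $1$ on the smaller region. We take it to be a function of $r$ in case (S), and of $z=(r-1)\tau$ in case (E). Put $f_n=\chi(\tau/n)\bar\chi(nx)\chi_{\rm in}f$, and solve backwards
\begin{equation}\label{eq:trunc}
\hat Py=\hat F(\psi_{\rm app}+y)-\hat F(\psi_{\rm app})+f_n,\qquad y=0\quad\text{for }\tau\ge2n.
\end{equation}

Near the inner boundary, $r$, respectively $z$, decreases along future causal curves. In case (E) this holds for large $\tau$ because
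\[
r^2g^{-1}(\mathrm dz,\mathrm dz)=z^2+2z+O(\tau^{-1})<0,\qquad g^{-1}(\mathrm dz,\mathrm d\tau)>0.
\]
Also, $r$ is bounded on the causal past of a compact set within $\{\tau\ge\tau_0\}$. By finite speed of propagation, $y$ vanishes near the inner boundary and near $x=0$. No boundary terms arise below.

By the standard local theory, $y$ exists and is smooth for as long as it stays bounded. It suffices to prove the bounds of Proposition~\ref{prop:scat} uniformly in $n$, since the Arzel\`a--Ascoli theorem then gives a limit. Below, $\|\cdot\|$ is the $L^2(\mathrm dx\dd\omega)$ norm on a slice, and all constants are independent of $n$ and of large $\tau_0$. We use the Sobolev inequality
\begin{equation}\label{eq:sob}
|y|\lesssim x^{1/2}\sum_{|\alpha|\le2}\|\p_x\Omega^\alpha y\|.
\end{equation}

\subsection{The subextremal case}
Let $\mathsf e_k=\sum_{|\alpha|\le k}\|(1,T,\p_x,\slashed\nabla)Z^\alpha y\|$. The operator $\hat P$ is a smooth stationary wave operator on a spatially compact region, with spacelike slices. The standard energy inequality gives
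\begin{equation}\label{eq:energyS}
\mathsf e_0(\tau)\lesssim\int_\tau^\infty e^{C_0(s-\tau)}\|\hat Py(s)\|\dd s,
\end{equation}
with constants depending only on the background. By \eqref{eq:hatP}, $[\hat P,x\p_x]\in\hat P+\Diff^2(Z)$, and the other commutators lie in $\Diff^2(Z)$. Hence $\hat PZ^\alpha\in\Diff^{|\alpha|}(Z)\hat P+\Diff^{|\alpha|+1}(Z)$.

Suppose that $Z^\alpha y$ is bounded for $|\alpha|\le j$, where $j\ge2$, and let $k=2j+1$. In a product with at most $k$ derivatives in total, at most one factor carries more than $j$. All $Z^\alpha\psi_{\rm app}$ are bounded. So up to $k$ derivatives of the nonlinear term in \eqref{eq:trunc} are $O(\mathsf e_k)$ in $L^2$. Gr\"onwall's inequality gives
\[
\mathsf e_k(\tau)\lesssim\sum_{|\alpha|\le k}\int_\tau^\infty e^{C_k(s-\tau)}\|Z^\alpha f_n(s)\|\dd s,
\]
which is negligible. By \eqref{eq:sob}, $x^{-1/2}Z^\alpha y$ is negligible for $|\alpha|\le2j-1$.

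For $j=2$ and $\tau_0$ large, this improves the bootstrap assumption $|Z^\alpha y|\le1$, $|\alpha|\le2$. So $y$ exists on $\{\tau\ge\tau_0\}$. Since $2j-1\ge j+1$, induction on $j$ gives all higher bounds with the same $\tau_0$.

\subsection{The extremal case}
We use \eqref{eq:hatPE} and commute only with the symmetries $\Gamma\in\{T,\Omega_i\}$. Radial derivatives are recovered from the following lemma.

\begin{lemma}[Transport estimate]\label{lem:transport}
Let $Y$ be compactly supported on each slice and vanish for large $\tau$. Suppose that
\[
2\beta TY+D\p_xY+cY=H,\qquad|c|\lesssim\sqrt D,
\]
and that $\|H\|$ and $\|DY\|$ are negligible. Then $\|Y\|$ is negligible.
\end{lemma}
\begin{proof}
Multiply by $\beta Y$ and integrate, noting that $|(\beta D)'|\lesssim\sqrt D$. Since $\beta^2=1$ at the zeros of $D$, we have $\sqrt D\lesssim\tau^{-1}\beta^2+\tau^3D^2$ for large $\tau$. Therefore
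\[
-\frac{\mathrm d}{\mathrm d\tau}\|\beta Y\|^2\lesssim\tau^{-1}\|\beta Y\|^2+\tau^3\|DY\|^2+\tau\|H\|^2.
\]
Gr\"onwall's inequality loses only a fixed power of $\tau$, so $\|\beta Y\|$ is negligible. Finally, $\beta^2+D^2\gtrsim1$.
\end{proof}

\emph{Step 1, energy estimate.}
Let $W=\hat F'(\psi_{\rm app})$, so that $W=O(\tau^{2-2q})$ and $TW=O(\tau^{1-2q})$. Define
\[
E[y]=\int\Big(\gamma(Ty)^2+D(\p_xy)^2+|\slashed\nabla y|^2+\big(2x(1-x)+W\big)y^2\Big)\dd x\dd\omega.
\]
Hardy's inequality at $x=0$ and $x=1$ gives
\begin{equation}\label{eq:hardy}
\|y\|^2\lesssim\int D(\p_xy)^2\dd x\dd\omega+\int_{1/4<x<3/4}y^2\dd x\dd\omega.
\end{equation}
We have $2x(1-x)\ge-C/\tau$ on our region, and $W\to0$. So for large $\tau$, $E[y]$ controls $\|y\|^2$ as well as its own first three terms. Moreover,
\[
\frac{\mathrm d}{\mathrm d\tau}E[y]=\int\Big((TW)y^2-2\,Ty\,(\hat P-W)y\Big)\dd x\dd\omega.
\]
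Since $q>1$, the function $\tau^{1-2q}$ is integrable. We conclude that
\begin{equation}\label{eq:energyE}
E[y]^{1/2}(\tau)\lesssim\int_\tau^\infty\|(\hat P-W)y(s)\|\dd s.
\end{equation}

\emph{Step 2, symmetries.}
Let $\mathsf e_k=\sum_{|\alpha|\le k}E[\Gamma^\alpha y]^{1/2}$ and $\mathsf e_{-1}=0$. Suppose that $|\Gamma^\alpha y|\lesssim\tau^{-2}$ for $|\alpha|\le j$, where $j\ge4$. Apply $\Gamma^\alpha$ to \eqref{eq:trunc}, with $|\alpha|=k\le2j+1$, and subtract $W\Gamma^\alpha y$. Every remaining nonlinear term that contains $k$ derivatives on one factor $y$ has a further factor $y$. All $\Gamma^\alpha\psi_{\rm app}$ are bounded, so
\[
\|(\hat P-W)\Gamma^\alpha y\|\lesssim\tau^{-2}\mathsf e_k+\mathsf e_{k-1}+\|\Gamma^\alpha f_n\|.
\]
By \eqref{eq:energyE}, Gr\"onwall's inequality and induction on $k$, $\mathsf e_{2j+1}$ is negligible.

By \eqref{eq:hatPE}, $Y_0=\p_x\Gamma^\alpha y$ solves
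\begin{equation}\label{eq:Y0}
2\beta TY_0+D\p_xY_0+D'Y_0=H_0,
\end{equation}
where $H_0$ contains no $x$-derivatives of $y$. For $|\alpha|\le2j-1$, both $\|H_0\|$ and $\|DY_0\|$ are negligible. Lemma~\ref{lem:transport} and \eqref{eq:sob} show that $x^{-1/2}\Gamma^\alpha y$ is negligible for $|\alpha|\le2j-3$.

For $j=4$ and $\tau_0$ large, this improves the bootstrap assumption $|\Gamma^\alpha y|\le\tau^{-2}$, $|\alpha|\le4$. So $y$ exists on $\{\tau\ge\tau_0\}$. Since $2j-3\ge j+1$, induction on $j$ extends these bounds to all $\alpha$.

\emph{Step 3, radial derivatives.}
Let $Y_l=(x\p_x)^l\p_x\Gamma^\alpha y$. Applying $(x\p_x)^l$ to \eqref{eq:Y0} gives
\[
2\beta TY_l+D\p_xY_l+\big((l+1)D'-lD/x\big)Y_l=H_l,
\]
and the zeroth order coefficient is $O(\sqrt D)$. Assume that $\|Y_0\|,\dots,\|Y_{l-1}\|$ are negligible for all $\alpha$. Then $(x\p_x)^i\Gamma^\alpha y$ is negligible in $L^\infty$ for $i<l$, and in $L^2$ for $i=l$.

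The function $H_l$ is built from these quantities, from $\Gamma$-derivatives of $Y_0,\dots,Y_{l-1}$, and from derivatives of $f_n$. The coefficients involve $Z$-derivatives of $\psi_{\rm app}$, which grow at most polynomially. So $\|H_l\|$ is negligible. The norm of $DY_l=xD\p_xY_{l-1}$ is negligible by the equation for $Y_{l-1}$. Lemma~\ref{lem:transport} closes the induction. With \eqref{eq:sob}, this proves Proposition~\ref{prop:scat}.\qed

\section{Sharpness of the hypotheses}\label{sec:sharp}

\subsection{The endpoint $q=1$}
\begin{proof}[Proof of the last part of Theorem~\ref{thm:E}]
Suppose that $\phi\in\X^q$ solves \eqref{eq:F} with radiation field $1$. The spaces $\X^q$ are nested, so we may assume $3/4<q\le1$. Then $\psi=r\phi\in\cO(\tau^{1-q}(1+x\tau)^{-1})$. Consider the exterior energy
\[
E(\tau)=\int_{0<x<1}\Big(\gamma(T\psi)^2+D(\p_x\psi)^2+|\slashed\nabla\psi|^2+2x(1-x)\psi^2+2\int_0^\psi\hat F\Big)\dd x\dd\omega.
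\]
For large $\tau$ all its terms are non-negative, and $E\lesssim\tau^{1-2q}+\tau^{3-4q}\to0$.

By interpolation with the bound on $T^2\psi$, we have $T\psi\to0$ as $x\to0$. So there is no flux through $\scri$, and
\[
E'=-2\int_{x=1}(T\psi)^2\dd\omega=O(\tau^{-2q-2}).
\]
Together with \eqref{eq:hardy}, this gives $\|\psi\|^2\lesssim E\lesssim\tau^{-2q-1}$.

On the other hand, \eqref{eq:hatP} gives $T\p_x\psi=O(\tau^{3-3q})$ for $x\le1/2$. Fix a large $\tau_1$ and integrate over $[\tau_1,\tau]\times(0,x]$. Since $\psi=1$ at $x=0$,
\[
\psi(\tau,x,\omega)=\psi(\tau_1,x,\omega)+O(x\tau^{4-3q}).
\]
The first term on the right tends to $1$ uniformly in $\omega$ as $x\to0$. Hence $\psi\ge1/2$ for $x\le c\tau^{3q-4}$, and $\|\psi\|^2\gtrsim\tau^{3q-4}$. This is a contradiction, because $3q-4>-2q-1$.
\end{proof}

\subsection{Generic data on subextremal black holes}
We use the Gaussian beam construction \cite{Ral} in the following form. Let $L$ be a second order operator with smooth coefficients and Lorentzian principal symbol. Take a compact embedded null geodesic segment with cotangent lift $\xi$. For each $N$ there are a smooth phase $S$ and smooth amplitudes $a_0,\dots,a_J$, supported in an arbitrarily thin tube around the geodesic, such that:
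\begin{itemize}
\item $\operatorname{Im}S\ge0$, and on the geodesic $S=0$, $\mathrm dS=\xi$ and $a_0\ne0$;
\item for $\sigma\geq1$, the function $y_\sigma=e^{i\sigma S}\sum_j\sigma^{-j}a_j$ satisfies $|Ly_\sigma|\le C_N\sigma^{-N}$ in the part of the tube along the segment.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
\emph{Step 1, an a priori bound.}
Let $\phi$ attain $\psi_\scri$ and put $\psi=r\phi$. All spacetime integrals are taken against $\mathrm d\tau\dd x\dd\omega$. The hypotheses imply that $\psi$ is square integrable on $\{\tau_0\le\tau\le s,\ r>r_+\}$ for every $s$.

Let $\chi_0=\bar\chi(\tau-\tau_0)$. Suppose that $y$ is smooth and that its support meets $\{\tau\ge\tau_0\}$ in a compact subset of $\{r_+<r<\infty\}$. By the symmetry of $\hat P$,
\begin{equation}\label{eq:green}
\int\chi_0\psi\,\hat Py=\int y\,[\hat P,\chi_0]\psi=-\int\psi\,[\hat P,\chi_0]y.
\end{equation}
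This applies to the backwards solution of $\hat Py=f$, for any $f\in C_c^\infty(\{\tau_0<\tau<s,\ r_+<r<\infty\})$. By \eqref{eq:energyS}, the last integral is at most $C_\phi e^{C_0s}\|f\|_{L^2}$. By duality,
\begin{equation}\label{eq:growth}
\|\chi_0\psi\|_{L^2(\tau\le s)}\le C_\phi e^{C_0s}.
\end{equation}

\emph{Step 2, testing against a beam.}
Pass to the outgoing coordinates $(u,x,\theta,\varphi_-)$, where $\varphi_-=\varphi+2\int_r^\infty a\Delta^{-1}\dd r$. The change of coordinates preserves the measure, and is smooth near $x=0$. In these coordinates $P$ is given by \eqref{eq:ingoing} with $(\p_v,\p_\varphi)$ replaced by $(-\p_u,-\p_{\varphi_-})$. So $\hat P$ extends as a smooth wave operator slightly beyond $0\le x\le1/r_+$.

Its principal symbol at $\mathrm du$ is $a^2\sin^2\theta$, which vanishes to second order on the axis. Hence $\{u=0,\ \theta=0\}$ is a null geodesic with lift $\mathrm du$. Take a beam of accuracy $N$ along it, supported in $|u|\le1$. Translate it by a large $s$ in $u$, and call the result $y$.

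On the support of $y$ we have $\tau\le u\le s+1$. Near the horizon, $\tau-u=\kappa^{-1}\log(r-r_+)+O(1)$, where $\kappa=\Delta'(r_+)/(2r_+^2+2a^2)>0$. So the support of $y$ stays away from $r=r_+$ in $\{\tau\ge\tau_0\}$. It meets the support of $\mathrm d\chi_0$ only where $r-r_+\le C_{\tau_0}e^{-\kappa s}$. There $[\hat P,\chi_0]\psi$ is square integrable, because $\phi\in H^1_{\rm loc}$ up to the horizon.

Apply \eqref{eq:green} to $\bar\chi(x/\epsilon)y$. By \eqref{eq:hatP}, the commutator with this cutoff is $2\epsilon^{-1}\bar\chi'(x/\epsilon)Ty$, plus terms that are bounded uniformly in $\epsilon$ and supported in $x\le2\epsilon$. Letting $\epsilon\to0$ gives
\[
2\int_\scri\psi_\scri\,Ty\dd\tau\dd\omega=\int y\,[\hat P,\chi_0]\psi-\int\chi_0\psi\,\hat Py.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:growth},
\begin{equation}\label{eq:constraint}
\Big|\int_\scri\psi_\scri\,Ty\dd\tau\dd\omega\Big|\le C_\phi C_N\big(e^{-\kappa s/2}+\sigma^{-N}e^{C_0s}\big).
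\end{equation}
This holds for all $\sigma\ge1$ and all $s$ above a threshold that depends only on $\tau_0$ and the background.

\emph{Step 3, uniform boundedness.}
For $n\ge1$ choose $N_n\ge(n+1)(1+2C_0/\kappa)$. Let $\sigma_n\ge n$ be large, in a way specified below, and put $s_n=2\kappa^{-1}(n+1)\log\sigma_n$. Let $y_n$ be the corresponding beam, and define
\[
\ell_n(\psi_\scri)=\sigma_n^n\int_\scri\psi_\scri\,Ty_n\dd\tau\dd\omega.
\]
These are continuous linear functionals on $\cO(\tau^{1-q})$, and they do not depend on $\phi$. If $\sigma_n\ge C_{N_n}$, then \eqref{eq:constraint} shows that $\sup_n|\ell_n(\psi_\scri)|<\infty$ for every attainable $\psi_\scri$.

The family $(\ell_n)$ is not equicontinuous. At the point $\{\tau=s_n,\ \theta=0\}$ of $\scri$ we have $|Ty_n|\ge c\sigma_n-C$. The first derivatives of $Ty_n$ are at most $C\sigma_n^2$. Here $c>0$ and $C$ depend only on $N_n$. Let $\psi_n$ be a standard bump function of height $1$ and radius $\sigma_n^{-2}$ centred at that point. For $\sigma_n$ large enough, $s_n\le\sigma_n$ and
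\[
|\ell_n(\psi_n)|\ge\sigma_n^{n-6}.
\]
Each seminorm of $\psi_n$ is $O(\sigma_n^K)$, with $K$ independent of $n$. So no seminorm bounds all the $\ell_n$. By the Banach--Steinhaus theorem, the set on which $\sup_n|\ell_n|$ is finite is meagre.
\end{proof}

\begin{thebibliography}{DRSR18}

\bibitem[AAG20]{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic, \emph{A non-degenerate scattering theory for the wave equation on extremal Reissner--Nordstr\"om}, Comm. Math. Phys. 380 (2020).

\bibitem[AK26]{AK} Y.~Angelopoulos and I.~Kadar, \emph{Matching conditions for scattering solutions of scalar wave equations on extremal Reissner--Nordstr\"om spacetimes}, arXiv:2602.14712.

\bibitem[Cos98]{Cos} O.~Costin, \emph{On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations}, Duke Math. J. 93 (1998).

\bibitem[DHR24]{DHR} M.~Dafermos, G.~Holzegel and I.~Rodnianski, \emph{A scattering theory construction of dynamical vacuum black holes}, J. Differential Geom. 126 (2024).

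\bibitem[DRSR18]{DRSR} M.~Dafermos, I.~Rodnianski and Y.~Shlapentokh-Rothman, \emph{A scattering theory for the wave equation on Kerr black hole exteriors}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem[DSR17]{DSR} M.~Dafermos and Y.~Shlapentokh-Rothman, \emph{Time-translation invariance of scattering maps and blue-shift instabilities on Kerr black hole spacetimes}, Comm. Math. Phys. 350 (2017).

\bibitem[Kla80]{Kla} S.~Klainerman, \emph{Global existence for nonlinear wave equations}, Comm. Pure Appl. Math. 33 (1980).

\bibitem[Mas26]{Mas} H.~Masaood, \emph{On the image of the scattering map for horizon-regular solutions of the linear scalar wave equation on the Schwarzschild black hole exterior}, arXiv:2607.06668.

\bibitem[Ral82]{Ral} J.~Ralston, \emph{Gaussian beams and the propagation of singularities}, in: Studies in Partial Differential Equations, MAA Stud. Math. 23 (1982).

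\bibitem[Sbi15]{Sbi} J.~Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE 8 (2015).

\bibitem[Vas13]{Vas} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S.~Dyatlov), Invent. Math. 194 (2013).

\bibitem[War15]{War} C.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, Comm. Math. Phys. 333 (2015).

\end{thebibliography}
\end{document}
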